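\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\G}{\mathbb G}
\newcommand{\bX}{\mathbf X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Strong solutions of skeletal stochastic differential equations\\ for superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
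\maketitle

\begin{abstract}
A superprocess can be represented as mass immigrating along a branching particle system, its skeleton. In the supercritical case, Fekete, Fontbona and Kyprianou encoded this representation in a coupled SDE and showed that it has a unique weak solution.

Here we show that the coupled SDE can be driven by Brownian motions and Poisson random measures so that it has a pathwise unique strong solution. This holds in every dimension, for every branching mechanism whose unbounded variation part is constant in space up to a smooth weight. All spatially constant mechanisms are covered, as are stable mechanisms with variable intensity and all mechanisms of bounded variation. Supercriticality is not needed, so the result includes the finite-horizon skeletons of critical and subcritical processes. The coefficients depend on the past of the solution and are obtained by a category argument.
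\end{abstract}

\section{Introduction}

This paper concerns the stochastic equations behind the skeletal decomposition of superprocesses. In a supercritical superprocess, the individuals with an infinite line of descent form a branching particle system, and the remaining mass can be regarded as immigrating along it. The decomposition goes back to Evans and O'Connell \cite{EO} for quadratic branching, and to Engl\"ander and Pinsky \cite{EP} for spatially dependent coefficients. Pathwise versions for general mechanisms were given by Berestycki et al.\ \cite{BKM} and, with spatial dependence, in \cite{KPR,EKW,CRY}. Etheridge and Williams \cite{EW} decomposed along the lines that survive until a fixed time. The Poisson relation between skeleton and mass is studied further in \cite{FS,FH}.

Fekete, Fontbona and Kyprianou recast these decompositions as coupled stochastic differential equations (SDEs). For continuous-state branching processes (CSBPs), their equation is driven by white noise and Poisson random measures and has a unique strong solution \cite{FFK1}. For superprocesses \cite{FFK2}, the driving terms are specified only through their brackets and compensators, the solution is unique in law, and the subcritical case is left open.

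To turn a bracket into a stochastic integral, one must decide which part of the noise acts on which part of the population, and the decision matters. If the noise is indexed by space, pathwise uniqueness fails already for one-dimensional super-Brownian motion, as Li and Sun \cite{LS} recently proved. If it is indexed by mass, counted from left to right, pathwise uniqueness holds for spatially constant mechanisms; see Xiong \cite{X} and He, Li and Yang \cite{HLY}. Those proofs rest on the order of the real line, and involve no skeleton. Nor is there a general reason why some decision should work: Tsirelson \cite{T} showed that Walsh's Brownian motion cannot be driven by Brownian motions at all.

\medskip
Our objective is to prove strong well-posedness of the skeletal SDE in every dimension, with jumps, with spatial dependence, and without supercriticality. The central step concerns Brownian individuals with an arbitrary constant branching mechanism. We show that they can be repeatedly sorted into blocks so that the masses of the blocks alone reveal where the individuals have moved. These masses are CSBPs, hence functions of the noise by the Yamada--Watanabe argument in the form of Dawson and Li \cite{DL}. This gives solutions that are nearly determined by the noise. The passage to exact determination is in the spirit of Vershik's theory of filtrations and its continuous-time analogues \cite{ES,Em}, although we use no result from that theory.

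The paper is arranged as follows. We finish this section by fixing the model. Section \ref{s2} describes the skeleton and the immigration, and Section \ref{s3} states the main result. Its weak part is proved in Section \ref{s4}, and its strong part in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\medskip
\noindent{\bf Superprocess.}
Let $E$ be a domain of $\R^d$. For a finite measure $\mu$ we write $\la f,\mu\ra=\int f\,\dd\mu$ and $|\mu|$ for its mass. Let $\sigma$ and $b$ be locally Lipschitz on $E$, with $a=\sigma\sigma^{\mathsf T}$ positive definite. The motion solves $\dd\xi=b(\xi)\dd t+\sigma(\xi)\dd B$ and is sent to a cemetery $\dagger$ on leaving $E$. Functions on $E$ vanish at $\dagger$. As in \cite{FFK2}, its semigroup $\cP$ is assumed to be Feller, with generator $\cL$ and domain $D_0(\cL)$. The branching mechanism is
\[
\psi(x,z)=-\alpha(x)z+\beta(x)z^2+\int_{(0,\infty)}(\e^{-zu}-1+zu)\,m(x,\dd u),
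\]
where $\alpha$, $\beta\ge0$ and $\int(u\wedge u^2)m(\cdot,\dd u)$ are bounded and measurable. The $(\cP,\psi)$-superprocess $X$ satisfies $\mathbb E_\mu\e^{-\la f,X_t\ra}=\e^{-\la V_tf,\mu\ra}$ for bounded $f\ge0$, where $V_tf$ is the unique locally bounded non-negative solution of
\begin{equation}\label{V}
V_tf=\cP_tf-\int_0^t\cP_s\psi(\cdot,V_{t-s}f)\,\dd s .
\end{equation}
We use the existence, branching property, first moment formula and martingale problem of superprocesses freely, also with several types, time dependence and immigration; see \cite{Fi,Li}. The letter $C$ denotes constants that may change from line to line.

\section{Skeletal decomposition}\label{s2}

Fix a horizon $T\in(0,\infty]$. All times below are smaller than $T$. A \emph{martingale function} is a positive function $w_t(x)$ of class $C^{1,2}$, bounded on $[0,t]\times E$ for each $t$, such that
\[
w_s=V_{t-s}w_t,\qquad s\le t .
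\]
The case treated in \cite{FFK2} is that of $T=\infty$ and $w$ independent of time. For a process of any criticality one may take $T<\infty$ and $w_t(x)=-\log\mathbb P_{\delta_x}(X_{T-t}=0)$, which selects the individuals with descendants at time $T$. This function is bounded as required if $\psi$ dominates a constant mechanism satisfying Grey's condition. It is then $C^{1,2}$, by interior Schauder estimates, if $\psi$ is locally H\"older continuous. We also allow $w\equiv0$, with an empty skeleton.

\subsection{Skeleton}
The function $\psi(\cdot,w)/w$ is bounded on compact time intervals. By \eqref{V}, the formula
\begin{equation}\label{Pw}
w_s(x)\,\cP^w_{s,t}f(x)=\E_{s,x}\Big[\exp\Big\{-\int_s^t\frac{\psi(\xi_r,w_r(\xi_r))}{w_r(\xi_r)}\,\dd r\Big\}(w_tf)(\xi_t)\Big]
\end{equation}
therefore defines a conservative diffusion. By Girsanov's theorem its drift is $b+a\nabla\log w_t$. The skeleton $Z$ consists of particles that follow this diffusion. A particle at $x$ is replaced by $k\ge1$ particles, and releases a mass $u$ at $x$, at rate
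\begin{equation}\label{pi}
\pi_t(x;k,\dd u)=\frac{w_t(x)^{k-1}u^k}{k!}\,\e^{-w_t(x)u}m(x,\dd u)+\beta(x)w_t(x)\mathbf 1_{\{k=2\}}\delta_0(\dd u).
\end{equation}
Let $\mathtt N^+$ be the point measure of these events $(t,x,k,u)$, and put $Y=(Z,\mathtt N^+)$. The parts $k=1$ and $k\ge2$ correspond to $\mathtt N^1$ and $\mathtt N^2$ in \cite{FFK2}.

\subsection{Immigration}
The mass that enters along the skeleton is
\[
I(\dd s,\dd x)=2\beta(x)Z_s(\dd x)\,\dd s+\sum_{k\ge1}\int u\,\mathtt N^+(\dd s,\dd x,\{k\},\dd u).
\]
It then evolves with the mechanism $\psi^*_t(x,z)=\psi(x,w_t(x)+z)-\psi(x,w_t(x))$, whose L\'evy measure is $m^*_t(x,\dd u)=\e^{-w_t(x)u}m(x,\dd u)$.

\section{Strong SDE representation of the dressed tree}\label{s3}

\subsection{SDE of the skeleton}
Number the particles in order of birth. Let $\cB$ consist of $Z_0$, independent Brownian motions $B^i$, and independent unit Poisson random measures $M^i$ on $[0,T)\times\R_+$. Particle $i$ solves
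\begin{equation}\label{sk}
\dd\xi^i_t=(b+a\nabla\log w_t)(\xi^i_t)\,\dd t+\sigma(\xi^i_t)\,\dd B^i_t .
\end{equation}
An atom $(t,r)$ of $M^i$ triggers the event obtained from $r$ by a fixed measurable map that carries part of Lebesgue measure onto $\pi_t(\xi^i_t;\cdot)$. The total rate $\sum_{k\ge2}k\,\pi_t(x;k,\R_+)$ is bounded on compact time intervals. Solving \eqref{sk} between branching times thus gives a pathwise unique, non-explosive $Y$, adapted to $\cB$.

\subsection{Coupled SDE}
If $m\equiv0$, or if $m(x,\cdot)$ has infinite mass for every $x$, put $n_t=m^*_t$. Otherwise let $n_t(x,\cdot)$ be $m^*_t(x,\cdot)$ plus Lebesgue measure on $(-\infty,0)$. The added part will describe fictitious jumps, which do not move the mass. The equation for the mass is
\begin{equation}\label{sde}
\begin{split}
\la f,\Lambda_t\ra=\la f,\mu\ra&+\int_0^t\la\cL f-\partial_z\psi(\cdot,w_s)f,\Lambda_s\ra\,\dd s+U_t(f)\\
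&+\int_0^t\!\int_{E\times\R}u^+f(x)\,\tilde{\mathtt N}^0(\dd s,\dd x,\dd u)+\int_{[0,t]\times E}f\,\dd I,\qquad f\in D_0(\cL).
\end{split}
\end{equation}
In a \emph{weak solution}, $\Lambda$ is c\`adl\`ag and adapted to a filtration $(\cF_t)$ in which $B^i$ and $M^i$ are Brownian and Poisson. Further, $U(f)$ is a continuous local martingale with bracket $\int_0^t\la2\beta f^2,\Lambda_s\ra\dd s$, orthogonal to the $B^i$. The point measure $\mathtt N^0$ has compensator $\dd s\,\Lambda_{s-}(\dd x)n_s(x,\dd u)$ and no jump time in common with the $M^i$. Up to notation and the fictitious jumps, this is the coupled system of \cite{FFK2}.

By a \emph{noise} we mean a pair $\cW=(W,N)$, where $W$ is a sequence of independent Brownian motions and $N$ is a unit Poisson random measure on $[0,T)\times\R_+$. It is independent of $\cB$, and the increments of $(\cB,\cW)$ after time $t$ are independent of $\cF_t$. We omit $W$ if $\beta\equiv0$, and $N$ if $m\equiv0$.

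A \emph{choice of coefficients} is a pair of predictable functionals of $(\Lambda,Y,\mathtt N^0)$:
\begin{itemize}
\item a linear isometry $\mathsf A_s:L^2(2\beta\Lambda_{s-})\to\ell^2$;
\item a map $\theta_s:\R_+\to(E\times\R)\cup\{\partial\}$ under which Lebesgue measure has image $\Lambda_{s-}(\dd x)n_s(x,\dd u)$ on $E\times\R$.
\end{itemize}
It turns \eqref{sde} into an It\^o equation for $(\Lambda,\mathtt N^0)$, by setting
\begin{equation}\label{ito}
U_t(f)=\int_0^t\mathsf A_sf\cdot\dd W_s,\qquad \mathtt N^0=\sum_{(s,v)\in N:\ \theta_s(v)\ne\partial}\delta_{(s,\theta_s(v))}.
\end{equation}

The strong part of the result needs the following condition.

\medskip
\noindent{\bf (A)} There are a function $g\in C^2(E)$, with $g$, $1/g$ and $\cL g$ bounded and $g>0$, and a branching mechanism $\psi_0$ not depending on $x$, such that
\[
\frac{\psi(x,g(x)z)}{g(x)}=\psi_0(z)-\gamma(x)z-\int_{(0,\infty)}(1-\e^{-zu})\,m_1(x,\dd u),
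\]
where $\gamma$ and $\int u\,m_1(\cdot,\dd u)$ are bounded and $m_1\ge0$.

\medskip
With $g=1$, this holds for every spatially constant mechanism, and for every mechanism with $\beta\equiv0$ and $\int u\,m(\cdot,\dd u)$ bounded. It also holds for $-\alpha(x)z+\kappa(x)z^p$, $1<p\le2$, whenever $g=\kappa^{-1/(p-1)}$ is as above. Spatially dependent jumps with bounded first moment may be added in each case.

\begin{theorem}\label{main}
Let $\Lambda_0=\mu$, and let $Z_0$ be either a given finite configuration $\nu$ or a Poisson random measure with intensity $w_0\mu$.
\begin{enumerate}
\item[(i)] Equation \eqref{sde} has a weak solution, and the law of $(\Lambda,Y)$ is unique.
\item[(ii)] If $Z_0$ is Poisson, then $\Lambda$ is a $(\cP,\psi)$-superprocess. Given $(\Lambda_s,s\le t)$, the measure $Z_t$ is Poisson with intensity $w_t\Lambda_t$.
\item[(iii)] Suppose that {\rm(A)} holds and $\mu\ne0$. There is a choice of coefficients for which \eqref{sk}--\eqref{ito} has a solution adapted to $(\cB,\cW)$, and any two solutions driven by the same $(\cB,\cW)$ are indistinguishable.
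\end{enumerate}
\end{theorem}

For time-independent $w$, parts (i) and (ii) are the main theorem of \cite{FFK2}. Their extension to a finite horizon follows the method of \cite{KPR}. The principal new statement is (iii). With $w\equiv0$ it applies to the superprocess itself, for instance with stable branching of any index $p\in(1,2)$ in any dimension.

\begin{remark}
The proof shows that good choices of coefficients are generic among the predictable rotations of a fixed choice (Proposition \ref{generic}). It does not produce an explicit one, and the choice depends on the initial condition. We have not been able to decide whether the coefficients can be made functions of the present state alone, or whether (A) can be removed. The limit $T\to\infty$ under conditioning on survival is not treated here.
\end{remark}

\section{Proof of Theorem \ref{main} (i) and (ii)}\label{s4}

\begin{proof}[Proof of (i)]
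By predictable representation for $\cB$, martingales orthogonal to $\cB$ remain martingales when $\cB$ is added to $\cF_0$. We may therefore condition on $\cB$ and regard $I$ as deterministic. Then \eqref{sde} is the martingale problem of the $(\cP,\psi^*)$-superprocess with immigration $I$. The law of this process up to time $t$ involves $I$ only up to time $t$, so it provides a weak solution.

For uniqueness, let $\Xi(\dd s,\dd x)$ be the sum of $-\partial_z\psi(x,w_s(x))\Lambda_s(\dd x)\dd s$, the two martingale measures in \eqref{sde}, and $I$. Testing against $\cP_{t-s}f$ and using a monotone class argument gives, for bounded $f$,
\begin{equation}\label{mild}
\la f,\Lambda_t\ra=\la\cP_tf,\mu\ra+\int_0^t\!\int_E\cP_{t-s}f(x)\,\Xi(\dd s,\dd x).
\end{equation}
For $f\ge0$ put $f^*_s=V_{t-s}(w_t+f)-w_s\ge0$. Then $f^*_s=\cP_{t-s}f-\int_s^t\cP_{r-s}\psi^*_r(\cdot,f^*_r)\dd r$. By \eqref{mild} and the stochastic Fubini theorem, $\la f^*_s,\Lambda_s\ra$ has differential $\la\psi^*_s(\cdot,f^*_s),\Lambda_s\ra\dd s+\int f^*_s(x)\Xi(\dd s,\dd x)$. It\^o's formula now yields
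\begin{equation}\label{lap}
\E\big[\e^{-\la f,\Lambda_t\ra}\mid\cF_s\vee\sigma(\cB)\big]=\exp\Big\{-\la f^*_s,\Lambda_s\ra-\int_{(s,t]\times E}f^*_r\,\dd I\Big\},
\end{equation}
which determines the law.
\end{proof}

\begin{proof}[Proof of (ii)]
Take a bounded $h\ge0$. Let $\phi_s(x)$ be the mean of $\exp\{-\int_{(s,t]\times E}f^*\dd I-\la h,Z_t\ra\}$ for a skeleton started from one particle at $(s,x)$. By \eqref{lap},
\begin{equation}\label{joint}
\E\big[\e^{-\la f,\Lambda_t\ra-\la h,Z_t\ra}\mid\cF_s\big]=\e^{-\la f^*_s,\Lambda_s\ra}\prod_{x\in Z_s}\phi_s(x).
\end{equation}
Conditioning on the first branching time and using the Feynman--Kac formula gives $\phi_s=\cP^w_{s,t}\e^{-h}+\int_s^t\cP^w_{s,r}H_r\,\dd r$, where
\[
H=\sum_{k\ge1}\int(\e^{-uf^*}\phi^k-\phi)\,\pi(\cdot\,;k,\dd u)-2\beta f^*\phi .
\]
Put $\varphi=w\phi$ and suppress the space variable of $\psi$. Summing the series in \eqref{pi},
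\begin{align*}
wH&=\int\big[\e^{-u(w+f^*)}(\e^{u\varphi}-1)-\phi(1-\e^{-uw})\big]m(\cdot,\dd u)+\beta\varphi(\varphi-w-2f^*)\\
&=\psi(w+f^*-\varphi)-\psi(w+f^*)+\varphi\,\psi(w)/w .
\end{align*}
The last term cancels the potential in \eqref{Pw}, so
\[
\varphi_s=\cP_{t-s}(w_t\e^{-h})+\int_s^t\cP_{r-s}\big[\psi(w_r+f^*_r-\varphi_r)-\psi(w_r+f^*_r)\big]\dd r .
\]
Subtract this from the equation \eqref{V} satisfied by $w+f^*$. Uniqueness for \eqref{V} gives
\[
f^*_s+w_s(1-\phi_s)=V_{t-s}\big(f+w_t(1-\e^{-h})\big).
\]
If $Z_s$ is Poisson with intensity $w_s\Lambda_s$, the average of \eqref{joint} over $Z_s$ is therefore
\[
\mathbb E_{\Lambda_s}\big[\e^{-\la f+w_t(1-\e^{-h}),X_{t-s}\ra}\big].
\]
In other words, $\Lambda$ makes a transition of the superprocess and $Z_t$ is again conditionally Poisson. Induction over finite sets of times, as in \cite{RP}, proves (ii).
\end{proof}

From now on we assume (A) and $\mu\ne0$. Given $Y$, the weighted process $g\Lambda$ is a superprocess with immigration $gI$. Its motion has the extra drift $a\nabla\log g$, and its mechanism is $g^{-1}\psi^*_t(\cdot,gz)-z\,\cL g/g$; this is the $h$-transform of \cite{EP}. Fix $t_0<T$. On $[0,t_0]$ the Esscher factor in this mechanism lies between $\e^{-Cu}$ and $1$. We may thus multiply the L\'evy measure of $\psi_0$ by $\e^{-Cu}$, move the difference into $m_1$, and adjust the linear terms. The mechanism of $g\Lambda$ then takes the form
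\begin{equation}\label{split}
\psi_0(z)-\gamma_t(x)z-\int(1-\e^{-zu})\,m_{1,t}(x,\dd u),\qquad \gamma_t\ge0,\quad \gamma_t+\int u\,m_{1,t}(\cdot,\dd u)\le C,
\end{equation}
where now $\psi_0(z)=cz+\beta_0z^2+\int(\e^{-zu}-1+zu)m_0(\dd u)$ with $c\ge0$. Note also that $\beta$ is either identically zero or everywhere positive.

\begin{lemma}\label{basic}
For each $t>0$ we have $\E\,I([0,t]\times E)<\infty$. Almost surely $\Lambda_t$ has no atoms, and $\Lambda_t\ne0$ on $\{Z_0\ne0\}$.
\end{lemma}

\begin{proof}
A particle at $x$ releases mass at a mean rate of at most $C/w_s(x)$. If $Z_0$ is Poisson, then $\E Z_s=w_s\mathbb E_\mu X_s$ by (ii), which gives the first claim. A given configuration $\nu$ has positive probability under the Poisson law with intensity $w_0(\mu+\nu)$, so the claim holds for it too.

Condition on $\cB$. The kernels $\cP_s(x,\cdot)$, $s>0$, have no atoms. Hence all terms of \eqref{mild} are atomless signed measures, except possibly the martingale part $\Theta$ formed by $U$ and the compensated jumps of size at most $1$. For a partition of $E$ into small cubes $K$,
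\[
\E\sum_K\Theta(K)^2\le C\int_0^t\E\Big\la\sum_K(\cP_{t-s}\mathbf 1_K)^2,\Lambda_s\Big\ra\dd s,
\]
which vanishes with the mesh by dominated convergence. So $\sum_K\Lambda_t(K)^2\to0$ in probability, and $\Lambda_t$ has no atoms.

Skeleton particles never die, so the last claim follows from (ii) if $Z_0$ is Poisson. Let $Z_0=\nu\ne0$, and add to $\Lambda$ an independent $(\cP,\psi^*)$-superprocess $X^*$ started from $\nu$. Conditioning the Poisson case with initial mass $\mu+\nu$ shows that $\Lambda_t+X^*_t\ne0$ almost surely. The mechanism \eqref{split} lies between $\psi_0(z)-Cz$ and $\psi_0(z)$. If $\int^\infty\dd z/\psi_0(z)<\infty$, then $X^*_t=0$ with positive probability, and the claim follows by independence. Otherwise let $u_t(\lambda)$ solve $\partial_tu=-\psi_0(u)$, $u_0=\lambda$, so that $u_t(\lambda)\to\infty$ as $\lambda\to\infty$. By convexity and comparison, the log-Laplace solution for \eqref{split} with datum $\lambda$ is at least $u_t(\lambda)$ times the probability that the motion is alive at time $t$. Thus the descendants of $\mu$ are almost surely not extinct.
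\end{proof}

\section{Reading displacements from masses}\label{s5}

In this section a \emph{population} is a superprocess on $\R^d$ with Brownian motion and the constant mechanism $\psi_0$ of \eqref{split}. Started from mass $\ell$, its mass at time $t$ has mean $\ell\e^{-ct}$ and Laplace transform $\e^{-\ell u_t(\lambda)}$, where $u_t(\lambda)\le\lambda$. Write $\mathcal N_t$ for the law of $B_t$.

A \emph{scheme} with mass $\ell$ and duration $t$ has deterministic times $0=t_0<\dots<t_K=t$ and starts from $\ell\delta_0$. At each $t_k$ the current measure is divided afresh into finitely many \emph{blocks}. Between these times the blocks evolve as conditionally independent populations. The division may use the whole past and extra randomness, subject to one rule. The number and the masses of the new blocks must be functions of the \emph{log}, which is the list of the block masses just before the divisions at $t_1,\dots,t_k$. Finally, each block $X^i$ formed at time $t$ receives a \emph{guess} $y_i\in\R^d$, also a function of the log. The \emph{plan}, \emph{law} and \emph{cost} of the scheme are
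\[
\Pi=\sum_i\delta_{y_i}\otimes X^i,\qquad Q=\frac{\E\,\Pi}{\ell\e^{-ct}},\qquad \int|z-y|^2\,Q(\dd y,\dd z).
\]
We consider only schemes of finite cost. The second marginal of $Q$ is $\mathcal N_t$, and limits of laws are taken in the Wasserstein distance of order $2$.

\begin{proposition}\label{read}
For every mass and duration there are schemes of arbitrarily small cost.
\end{proposition}

By taking conditional distributions, each division can be realised as a function of the earlier blocks and an independent uniform variable. A scheme can thus be run on any $\psi_0$-superprocess whose individuals carry, among other coordinates, a Brownian coordinate started from $0$. One applies the scheme to that marginal, and divides the full measure using the densities $\dd X^i/\dd(\sum_jX^j)$.

Suppose the other coordinate is a mark that never changes, with initial law $p$. Then, given the unmarked history, each marked block has mean $p\otimes X^i$. Indeed, differentiating the Laplace functional of a marked population $\hat X$ gives
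\[
\E\big[\la\varphi\otimes f,\hat X_t\ra\e^{-\la f',X_t\ra}\big]=\big\la\varphi\otimes\partial_\epsilon V^0_t(f'+\epsilon f)|_{\epsilon=0},\hat X_0\big\ra\,\e^{-\la V^0_tf',X_0\ra},
\]
where $V^0$ is the log-Laplace semigroup of the unmarked population. So the property is preserved by the evolution, and it is clearly preserved by divisions. The same formula with constant $f'$ shows that, for a population started at the origin,
\begin{equation}\label{indep}
\E\big[X_t\,\big|\,|X_t|\big]=|X_t|\,\mathcal N_t .
\end{equation}

\noindent{\bf Concatenation.} Take a scheme with duration $s$ and law $Q$, and a second one with duration $t$, mass $\eta$ and law $Q'$. Cut each final block $X^i$ of the first into $\lfloor|X^i|/\eta\rfloor$ \emph{pieces} equal to $\eta X^i/|X^i|$, and a remainder. Run independent copies of the second scheme on the pieces, using the displacement since time $s$, and add the new guesses to $y_i$. Each remainder stays a single block with guess $y_i$. This defines a scheme of duration $s+t$.

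Treating the position at time $s$ as a mark, we see that a piece contributes
\begin{equation}\label{piece}
\eta\e^{-ct}\,p_i*Q',\qquad p_i=\delta_{y_i}\otimes X^i/|X^i|,
\end{equation}
to the conditional mean of the final plan. The remainders have mass at most $\sum_i\eta\wedge|X^i|$. Hence, if $\eta\to0$ and $Q'\to Q''$, the law of the concatenation tends to $Q*Q''$.

\medskip
\noindent{\bf Centring.} Replacing $y_i$ by the conditional mean of the barycentre of $X^i$, given the log, does not increase the cost. We call the resulting scheme \emph{centred}. Under its law, $y$ and $z-y$ have mean zero and are uncorrelated. By Jensen's inequality and \eqref{indep}, with $L=|\Pi|$,
\begin{equation}\label{jensen}
\E\big[\la|y|^q,\Pi\ra\mid L\big]\le\E\big[\la|z|^q,\Pi\ra\mid L\big]=L\,\E|B_t|^q,\qquad q\ge1 .
\end{equation}

Let $\mathsf c(t)$ be the supremum over $\ell$ of the infimal cost for mass $\ell$ and duration $t$. Let $\cA_t$ be the set of limits of laws of schemes of duration $t$ whose masses tend to zero.

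\begin{lemma}\label{clt}
The limit $\kappa=\lim_{t\downarrow0}\mathsf c(t)/(td)$ exists in $[0,1]$, and $\mathsf c(t)\le\kappa td$ for all $t$. The set $\cA_t$ contains $\mathcal N_t\otimes\mathcal N_t$ and the law of $(B_{(1-\kappa)t},B_t)$.
\end{lemma}

\begin{proof}
The set $\cA_t$ is closed and invariant under orthogonal maps applied to both coordinates. By concatenation with $s=0$, each of its elements is a limit of laws of schemes with any prescribed mass. Splitting the initial mass in two shows that $\cA_t$ is convex. It contains $\delta_y\otimes\mathcal N_t$ for every $y$, hence $\mathcal N_t\otimes\mathcal N_t$. Concatenation gives $\cA_s*\cA_t\subset\cA_{s+t}$.

Every element of $\cA_t$ thus has cost at least $\mathsf c(t)$. Conversely, take nearly optimal centred schemes with masses tending to zero. By \eqref{jensen} with $q=4$, their laws have a limit point, of cost at most $\mathsf c(t)$. Average it over signed permutations of the axes. We obtain $Q_t\in\cA_t$ under which $y$ and $z-y$ are centred and uncorrelated, have fourth moments $O(t^2)$, and have covariance matrices $t-\mathsf c(t)/d$ and $\mathsf c(t)/d$ times the identity.

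Convolving gives $\mathsf c(s+t)\le\mathsf c(s)+\mathsf c(t)$. As also $\mathsf c(t)\le td$, the limit $\kappa$ exists and equals $\sup_t\mathsf c(t)/(td)$. By Lyapunov's central limit theorem, $Q_{t/n}^{*n}\in\cA_t$ converges to the law of $(B_{(1-\kappa)t},B_t)$.
\end{proof}

The next lemma shows that a nondegenerate Gaussian error can always be reduced by a fixed amount. The tool is the two-point exchange familiar from optimal transport.

\begin{lemma}\label{gain}
Let $G$ be a law on $\R^{2d}$ with full support, whose dilation $G_t$ by $\sqrt t$ belongs to $\cA_t$ for every $t$. There is $c_G>0$ with the following property. For every centred scheme of duration $t\le1$ and law $Q$, there is a sequence of schemes with the same mass and duration $2t$ whose laws $Q_n$ satisfy
\[
\lim_n\int|y|^2\dd Q_n=\int|y|^2\,\dd(Q*G_t),\qquad \liminf_n\int y\cdot z\,\dd Q_n\ge\int y\cdot z\,\dd(Q*G_t)+c_Gt .
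\]
\end{lemma}

\begin{proof}
Concatenate the given scheme, of mass $\ell$, with schemes of mass $\eta\to0$ and laws $Q'\to G_t$. Let $\Pi$ be the final plan. We modify the last division as follows. Sample a pair $(y,z),(y',z')$, together with its block indices, from $\Pi\otimes\Pi/|\Pi|$. Exchange the two indices if $(y-y')\cdot(z-z')<0$, and keep the first member of the pair. By symmetry this changes neither the block masses nor the total measure, so it defines a scheme. It increases $\int y\cdot z\,\dd\Pi$ by
\begin{equation}\label{swap}
\frac1{2|\Pi|}\iint\big((y-y')\cdot(z-z')\big)^-\,\dd\Pi\,\dd\Pi\ \ge\ t\,\frac{\Pi(O_+)\Pi(O_-)}{|\Pi|}.
\end{equation}
Here $O_\pm$ are the open balls of radius $\sqrt t/4$ about $\pm\sqrt t(e_1,-e_1)$, for which $(y-y')\cdot(z-z')<-t$ on $O_+\times O_-$. It remains to bound the mean of \eqref{swap} from below.

Call a final block of the first scheme \emph{good} if $\int(|y|^2+|z|^2)\dd p_i\le4td$. Let $L$ be the total mass at time $t$ and $L'$ the mass of the good blocks. By \eqref{jensen} and Markov's inequality,
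\begin{equation}\label{good}
\E[L'\mid L]\ge L/2 .
\end{equation}
For a good block, $p_i$ gives mass at least $1/2$ to the ball of radius $\sqrt{8td}$. Since $G$ has full support, there is $\epsilon\in(0,1)$, depending only on $G$, such that $p_i*Q'(O_\pm)\ge2\epsilon$ for all good blocks once $Q'$ is close to $G_t$.

For a population with initial mass $\ell$,
\[
\frac{\E[L(1-\e^{-\lambda L})]}{\E L}=1-\e^{ct}u_t'(\lambda)\e^{-\ell u_t(\lambda)} .
\]
This is increasing in $\ell$, and increases continuously from $0$ to $1$ in $\lambda$. Choose $\lambda_0$ so that it equals $\epsilon$. Let $\Pi_j$ be the final plan of a piece of a good block. For $\lambda\le\lambda_0$ and $\eta\le\ell$, \eqref{piece} gives
\[
\E\big[\e^{-\lambda|\Pi_j|}\Pi_j(O_\pm)\mid\cF_t\big]\ge\eta\e^{-ct}(2\epsilon-\epsilon).
\]
Let $k$ be the number of such pieces. Write $1/|\Pi|=\int_0^\infty\e^{-\lambda|\Pi|}\dd\lambda$, and keep only the terms of $\Pi(O_+)\Pi(O_-)$ that come from two distinct such pieces. Conditional independence and $u_t(\lambda)\le\lambda$ yield
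\[
\E\Big[\frac{\Pi(O_+)\Pi(O_-)}{|\Pi|}\Bigm|\cF_t\Big]\ge k(k-1)\eta^2\epsilon^2\e^{-2ct}\int_0^{\lambda_0}\e^{-\lambda L}\,\dd\lambda .
\]
As $\eta\to0$ we have $k\eta\to L'$. By Fatou's lemma, \eqref{good} and Jensen's inequality, the lower limit of the mean is at least
\[
\tfrac14\epsilon^2\e^{-2ct}\,\E[L(1-\e^{-\lambda_0L})]=\tfrac14\epsilon^3\ell\e^{-3ct}.
\]
Dividing by $\ell\e^{-2ct}$ proves the lemma with $c_G=\epsilon^3\e^{-c}/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{read}]
We must show that $\kappa=0$. If $0<\kappa<1$, the law $G$ of $(B_{1-\kappa},B_1)$ has full support. Apply Lemma \ref{gain} to nearly optimal centred schemes of arbitrary mass. The cost of $Q*G_t$ is that of $Q$ plus $\kappa td$, so $\mathsf c(2t)\le2\kappa td-2c_Gt$ for $t\le1$. This contradicts the definition of $\kappa$.

If $\kappa=1$, take $G=\mathcal N_1\otimes\mathcal N_1$ and the scheme with one block and guess $0$. Lemma \ref{gain} gives laws with $\int|y|^2\to td$ and $\liminf\int y\cdot z\ge c_Gt$. Multiplying the guesses by $c_G/d$ gives $\mathsf c(2t)\le2td-c_G^2t/d$, again a contradiction.
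\end{proof}

\section{Solutions that are almost strong}\label{s6}

Let $A_n$ be random elements of a Polish space, all with the same law. We say that $A_n$ is \emph{asymptotically determined} by $B_n$ if its distance to some Borel function of $B_n$ tends to zero in probability. By Lusin's theorem, this property passes to Borel functions of countably many such elements, provided their joint law does not depend on $n$.

\begin{proposition}\label{almost}
There are weak solutions, carrying noises $\cW_n$, such that $\Lambda$ is asymptotically determined by $(Y,\cW_n)$. Moreover \eqref{ito} holds for them, without fictitious jumps, with coefficients that are $(\cF_t)$-predictable.
\end{proposition}

We first record the stability estimate behind \cite{DL}. Let $\mathcal Z(\dd s,\dd v)$ be $\sqrt{2\beta_0}$ times a white noise plus $\int u\,\tilde N'(\dd s,\dd v,\dd u)$, where $N'$ is Poisson with intensity $\dd s\,\dd v\,m_0(\dd u)$. For a non-decreasing adapted input $A$, which includes the initial value, consider non-negative solutions of
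\begin{equation}\label{cb}
L_t=A_t-c\int_0^tL_s\,\dd s+\int_0^t\!\int_0^{L_{s-}}\mathcal Z(\dd s,\dd v).
\end{equation}

\begin{lemma}\label{yw}
If $L,L'$ solve \eqref{cb} with integrable inputs $A,A'$, then $\E|L_t-L'_t|$ is at most the mean total variation of $A-A'$ on $[0,t]$. If $A$ is independent of $\mathcal Z$, there is a unique solution and it is adapted to $(A,\mathcal Z)$.
\end{lemma}

\begin{proof}
Take even convex $C^2$ functions $\phi_n\uparrow|\cdot|$ with $|\phi_n'|\le1$ and $|x|\phi_n''(x)\le1/n$. Apply It\^o's formula to $\phi_n(D)$, where $D=L-L'$. The drift contributes a non-positive term, and the inputs contribute at most the variation of $A-A'$. The jumps driven by $\mathcal Z$ move $D$ away from zero. The second-order terms therefore have rate at most
\[
\frac{\beta_0}n+\int\min\Big(\frac{u^2}{2n},\,u|D|\Big)m_0(\dd u),
\]
whose mean integral tends to zero. This proves the estimate. Given an independent input, a CSBP with that immigration is a weak solution, and the Yamada--Watanabe theorem applies.
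\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
Multiplication by $g$ transforms solutions and coefficients in an obvious way, so we work with $g\Lambda$ and rename it $\Lambda$. By a diagonal argument, it suffices to treat a dyadic interval $[0,t_0]$ and to continue the solution arbitrarily afterwards. We keep the mass that reaches $\dagger$ and let it branch according to $\psi_0$, with $\gamma=0$ and $m_1=0$ there. Let $J_t(x,\cdot)\in L^1(\R_+)$ be the inverse of the tail of $m_{1,t}(x,\cdot)$. Its law under Lebesgue measure is $m_{1,t}(x,\cdot)$ on $(0,\infty)$, and $\gamma+\|J\|_1\le C$.

\medskip
\emph{Step 1: families.} Fix a small dyadic $h$. At each time $jh$ the population is divided into countably many named \emph{families}. At time $0$ they are the restrictions of $\mu$ to the cubes of side $h$.

During the step $(jh,(j+1)h]$, the members of a family $\fa$ evolve with the mechanism $\psi_0$. We call them its \emph{adults}. They create further mass continuously at rate $\gamma$, and by jumps according to $m_1$. This mass and all its descendants form the \emph{nursery} of $\fa$. The mass brought by $I$ into a cube $K$ of side $h$ during the step forms, with its descendants, another nursery.

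Each adult carries the increment of its driving Brownian motion since time $jh$. At the end of the step, the adults of $\fa$ whose increment lies in a cube $K'$ of side $h^2$ become the family $(\fa,K')$. The nurseries become the families $(\fa,*)$ and $(j,K)$. By \eqref{split}, the total population in $E$ is a weak solution.

Let $\mathbf m^\fa_s$ be the mean measure of the adults of $\fa$ at time $s$, or of the newly formed family if $s$ is a multiple of $h$. Let $F$ be a bounded Borel map from $E\cup\{\dagger\}$ to a separable Banach space, and let $F_\fa$ be its average under $\mathbf m^\fa_s$. We claim that, for fixed $s>0$,
\begin{equation}\label{name}
\sum_\fa\int\|F-F_\fa\|\,\dd\mathbf m^\fa_s\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}
By the first moment formula, the measure $\mathbf m^\fa_s(\dd x)$ on names and positions is at most $\e^{Cs}$ times that of a single line of descent of the following kind. The line starts from a point $(r,x_0)$ drawn from the finite measure $\delta_0\otimes\mu+\E I$ on $[0,s)\times E$. It follows the diffusion driven by a Brownian motion $B$, and enters a nursery at the times of an independent Poisson process of rate $C$.

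Its name gives $(r,x_0)$ to within $O(h)$. It also gives the increments of $B$ to within $O(h^2)$, on all but a bounded number of steps. So the name determines $(r,x_0,B|_{[r,s]})$ with a uniform error that tends to zero almost everywhere. The position at time $s$ is a Borel function of this triple, whose distribution does not depend on $h$. Hence $F$ is approximated in $L^1$ by functions of the name. Replacing such a function by the average at most doubles the error, and \eqref{name} follows.

Let $\gamma^\fa_s$ and $J^\fa_s$ be the averages of $\gamma_s$ and $J_s$, and put
\[
D_h(s)=\sum_\fa\int\big(|\gamma_s-\gamma^\fa_s|+\|J_s-J^\fa_s\|_1\big)\dd\mathbf m^\fa_s .
\]
By \eqref{name} and dominated convergence, $\int_0^{t_0}D_h(s)\dd s\to0$.

\medskip
\emph{Step 2: blocks and noise.} Fix $\eta>0$. By Proposition \ref{read} there is a scheme of mass $\eta$ and duration $h$ under whose law $y$ and $z$ lie in different cubes of side $h^2$ with probability at most $\eta$. Let $L^\fa_j$ be the mass of family $\fa$ at time $jh$. Cut the family into $\lfloor L^\fa_j/\eta\rfloor$ proportional pieces of mass $\eta$ and a remainder. Place the pieces in \emph{slots} $(\fa,1),(\fa,2),\dots$, and run the scheme on each of them, using the Brownian increment. Each remainder and each nursery is one further block. By the branching property, none of this affects the law of the families.

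We use the following representation theorem \cite{EM}, \cite[Theorem II.7.4]{IW}. Suppose that the intensity of a continuous orthogonal martingale measure, or the compensator of a point process, is $\dd s$ times the image of a fixed $\sigma$-finite measure under a predictable map. Then, on an extension of the space, it is the image under that map of a white noise, respectively a Poisson random measure.

For a finite measure $\varsigma$, let $q(\varsigma,\cdot)$ be a measurably chosen map carrying Lebesgue measure on $(0,|\varsigma|]$ to $\varsigma$. We obtain independent copies $\mathcal Z^{\mathsf b}$ of $\mathcal Z$, one for every possible block $\mathsf b$ of every slot, remainder and nursery. The $\psi_0$-martingale part of $\la f,X^{\mathsf b}\ra$ is
\[
\int\!\!\int_0^{|X^{\mathsf b}_{s-}|}f\big(q(X^{\mathsf b}_{s-},v)\big)\,\mathcal Z^{\mathsf b}(\dd s,\dd v).
\]
We also obtain a unit Poisson random measure $N^\fa(\dd s,\dd v,\dd r)$ for each family. If $\Lambda^\fa$ denotes its adults, an atom with $v\le|\Lambda^\fa_{s-}|$ creates the mass $J_s(x,r)$ at $x=q(\Lambda^\fa_{s-},v)$. One more Poisson measure drives the $m_1$-jumps inside the nurseries. Up to isomorphism of the index spaces, these objects form a single noise $\cW$, and \eqref{ito} holds with predictable coefficients. The mass of every block solves \eqref{cb} with its own $\mathcal Z^{\mathsf b}$.

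\medskip
\emph{Step 3: estimating the family masses.} By Lemma \ref{yw} and the rule defining a scheme, the block masses and the guesses in a slot are functions of the noise of that slot. We evaluate these functions whether or not the slot is occupied. Their law is the same in both cases.

We define estimates $\hat L^\fa_j$, which are functions of $(Y,\cW)$, starting from the exact values at $j=0$. Given $\hat L^\fa_j$, \emph{read} the slots $(\fa,p)$ with $p\le\hat L^\fa_j/\eta$, and let $\hat M^\fa_s$ be their total mass at time $s$.
\begin{itemize}
\item The estimate for $(\fa,K')$ is the total mass of those final blocks in the slots read whose guess lies in $K'$.
\item The estimate for $(\fa,*)$ solves \eqref{cb} with the noise of that nursery and the input
\[
\gamma^\fa_s\hat M^\fa_s\,\dd s+\iint\mathbf 1_{\{v\le\hat M^\fa_{s-}\}}J^\fa_s(r)\,N^\fa(\dd s,\dd v,\dd r).
\]
\item The estimate for $(j,K)$ solves \eqref{cb} with the noise of that nursery and the input $I(\dd s,K)$.
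\end{itemize}

Put $e_j=\E\sum_\fa|L^\fa_j-\hat L^\fa_j|$ and $r_j=\E\sum_\fa\eta\wedge L^\fa_j$. Consider the remainder of $\fa$, together with the slots that are read but empty or occupied but unread. Their initial mass is at most $|L^\fa_j-\hat L^\fa_j|+2(\eta\wedge L^\fa_j)$, and their mean mass does not increase. Hence
\[
\E\sum_\fa\big||\Lambda^\fa_s|-\hat M^\fa_s\big|\le e_j+2r_j ,
\]
and the families $(\fa,K')$ contribute at most $e_j+2r_j+C\eta$ to $e_{j+1}$.

For the nurseries we use Lemma \ref{yw}. The errors in the adult masses and in the rates contribute at most $Ch(e_j+2r_j)+\int_{jh}^{(j+1)h}D_h$. The estimates also ignore births inside the nurseries. These contribute at most $Ch(h+i_j)$, where $i_j$ is the mean mass of $I$ in the step. Altogether
\[
e_{j+1}\le(1+Ch)(e_j+2r_j)+C\eta+\int_{jh}^{(j+1)h}D_h(s)\,\dd s+Ch(h+i_j).
\]
For fixed $h$, dominated convergence gives $r_j\to0$ as $\eta\to0$. Therefore
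\[
\limsup_{\eta\to0}\max_{jh\le t_0}e_j\le C\Big(h+\int_0^{t_0}D_h(s)\,\dd s\Big),
\]
which tends to zero with $h$.

Let $h\to0$, with $\eta$ small enough in terms of $h$. For a dyadic time $t=jh$ and bounded $f$, \eqref{name} shows that $\la f,\Lambda_t\ra-\sum_\fa f_\fa\hat L^\fa_j\to0$ in $L^1$. Countably many of these variables determine $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main} (iii)}\label{s7}

\subsection{Rotations of a noise}
Let $\mathbb H=\ell^2\oplus L^2(\R_+)$, omitting a summand if that part of the noise is absent. For predictable $\Phi=(\Phi_1,\Phi_2)$ with values in $\mathbb H$, write $\cW(\Phi)=\int\Phi_1\cdot\dd W+\int\Phi_2\,\dd\tilde N$.

Let $\G^+$ be the set of operators $R(\phi_1,\phi_2)=(O\phi_1,\phi_2\circ\vartheta)$. Here $O$ is a linear isometry of $\ell^2$, the map $\vartheta:\R_+\to\R_+\cup\{\partial\}$ has Lebesgue measure as its image on $\R_+$, and $\phi_2(\partial)=0$. The invertible elements form a Polish group $\G$ in the strong topology. This group is dense in $\G^+$, since $O$ can be matched on any finite-dimensional subspace and $\vartheta^{-1}$ on any finite family of disjoint sets of finite measure.

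For predictable $R$ with values in $\G^+$, the formula $\cW^R(\Phi)=\cW(R\Phi)$ defines a noise, by the characterisations of L\'evy and Watanabe. We have $(\cW^R)^{R'}=\cW^{RR'}$. A \emph{rotation} is a predictable $\G$-valued process. It is \emph{simple} if it takes finitely many values and is constant in time on each of finitely many deterministic intervals.

Fix an orthonormal basis $(\varepsilon_k)$ of $\mathbb H$. Put $\Phi_k(s)=\e^{-s/2}\varepsilon_k$ and $\|R\|^2=\sum_k2^{-k}\|R\varepsilon_k\|^2$. For two noises on one space, define
\[
\varrho(\cW,\cW')^2=\sum_k2^{-k}\E|\cW(\Phi_k)-\cW'(\Phi_k)|^2,\quad\text{so that}\quad
\varrho(\cW^R,\cW^{R'})^2=\E\int_0^T\e^{-s}\|R_s-R'_s\|^2\dd s .
\]
The induced topology on rotations is that of convergence in measure. It is completely metrisable, and simple rotations are dense in it.

We regard noises and solutions as elements of $\R^{\mathbb N}$, through countably many adapted coordinates. We use Lusin's theorem in the following form. If $(A_j,B_j)$ converges in law or in probability, and neither marginal law depends on $j$, then $(F(A_j),G(B_j))$ converges in the same sense for all Borel $F$ and $G$.

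Call $R\in\G^+$ \emph{ample} if the range of $O$ has infinite codimension, $\vartheta^{-1}(\partial)$ has infinite measure, and the conditional laws of $v$ given $\vartheta(v)\in\R_+$ have no atoms. Fix an ample $S$. Then $SR$ is ample for every $R\in\G^+$, and
\begin{equation}\label{ample}
SR=\rho S\qquad\text{for some }\rho\in\G\text{ depending measurably on }R .
\end{equation}
For the first component, complete the two ranges by the Gram--Schmidt procedure. For the second, pair $\vartheta(v)$ with the conditional distribution function at $v$, or with the measure of $\vartheta^{-1}(\partial)\cap(0,v]$ if $\vartheta(v)=\partial$. This identifies $\R_+$ with $(\R_+\times(0,1))\sqcup\R_+$, and turns any ample $\vartheta$ into the projection. It also shows that any noise can be written as $\hat\cW^S$, by attaching uniform marks to its atoms and adding an independent noise.

\subsection{A reference equation}
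Let $(e_k)$ be the orthonormal basis of $L^2(2\beta\Lambda_{s-})$ obtained by the Gram--Schmidt procedure from a fixed dense sequence in $C_0(E)$, padded with zeros if it is finite. Put $\mathsf A^0_sf=(\la2\beta fe_k,\Lambda_{s-}\ra)_k$. Embed the strips $E\times\{2^j\le|u|<2^{j+1}\}$ measurably in consecutive unit intervals, and let $\theta^0_s$ be the quantile function of $\Lambda_{s-}(\dd x)n_s(x,\dd u)$. We call \eqref{sde}--\eqref{ito} with these coefficients the \emph{reference equation}.

If $\Lambda_{s-}$ is non-zero and has no atoms, then $\mathsf A^0_s$ is onto and $\theta^0_s$ is an isomorphism of measure spaces. Let $\zeta=T$ if $Z_0\ne0$, and let $\zeta$ be the extinction time of $\Lambda$, truncated at $T$, otherwise. By Lemma \ref{basic}, both maps are invertible for almost every $s<\zeta$. Consequently, up to time $\zeta$ the noise driving the reference equation is an adapted functional of $(\Lambda,Y,\mathtt N^0)$.

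The next lemma is a version of Cherny's theorem on joint uniqueness in law \cite{Ch}.

\begin{lemma}\label{uniq}
Let $R\in\G^+$ be deterministic, and let $\Lambda$ solve the reference equation driven by $\cW^R$. Then the law of $(\Lambda,Y,\cW)$ is unique. Its conditional law given $\cF_t$ depends only on its own path up to time $t$.
\end{lemma}

\begin{proof}
Condition on $\cB$. Let $\phi\in L^2(\dd s;\ell^2)$ and $\chi(s,v)>0$ be deterministic, with $\phi$ and $\log\chi$ bounded and compactly supported. Put
\[
\mathcal E(\phi,\chi)=\exp\Big\{\int\phi\cdot\dd W-\frac12\int|\phi|^2\dd s+\int\log\chi\,\dd N-\iint(\chi-1)\,\dd s\,\dd v\Big\}.
\]
Let $\bar\phi_s$ be the projection of $\phi_s$ on the range of $O\mathsf A^0_s$. Let $j_s(v)$ be the jump of $\Lambda$ that an atom of $N$ at $(s,v)$ would cause. Let $\bar\chi_s$ be the conditional mean of $\chi_s$ given $j_s$ on $\{j_s\ne0\}$, and $1$ elsewhere.

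The variable $\mathcal E(\bar\phi,\bar\chi)$ involves only $U$ and the jumps of $\Lambda$ not caused by $I$. It is therefore a fixed functional of $(\Lambda,Y)$. Moreover
\[
\mathcal E(\phi,\chi)/\mathcal E(\bar\phi,\bar\chi)=\mathcal E(\phi-\bar\phi,\chi/\bar\chi).
\]
The right-hand side is a probability density, being the stochastic exponential of a martingale with bounded predictable bracket. By Girsanov's theorem, this density changes neither the drift of $\Lambda$ nor the compensator of its jumps. By \eqref{lap} it does not change the law of $\Lambda$. Hence $\E[\mathcal E(\phi,\chi)\mid\Lambda,\cB]=\mathcal E(\bar\phi,\bar\chi)$, which determines the conditional law of $\cW$.

The reference coefficients depend only on $(s,\Lambda_{s-})$. The last claim thus follows by applying uniqueness after time $t$, conditionally on $\cF_t$.
\end{proof}

Given a solution from Proposition \ref{almost}, add an independent noise $\cW''$ and define a noise $\cV$ as follows. Its $k$th Brownian motion has increments $\int e_k(x)U(\dd s,\dd x)$ when $e_k\ne0$, and those of $\cW''$ otherwise. Its Poisson atoms are the preimages under $\theta^0$ of the true jumps in $\mathtt N^0$, together with those atoms of $\cW''$ at which $\theta^0$ gives no true jump. Lemma \ref{basic} ensures that these preimages are well defined.

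Then $\Lambda$ solves the reference equation driven by $\cV$, and $\cV$ is a fixed functional of $(\Lambda,Y,\cW'')$. Put $\bX=(\Lambda,Y,\cV)$ and absorb $\cW''$ into $\cW_n$. We obtain
\begin{equation}\label{input}
\cV=\cW_n^{R_n}\ \text{ for a predictable }R_n\in\G^+,\qquad \bX\text{ is asymptotically determined by }(Y,\cW_n).
\end{equation}

\subsection{Generic rotations}
Fix one solution $\bX$ of the reference equation. Let $\mathcal T$ be the space of rotations that are predictable for the filtration of $\bX$.

\begin{proposition}\label{generic}
For all $\tau$ in a dense $G_\delta$ subset of $\mathcal T$, the process $\bX$ is adapted to $(Y,\cV^\tau)$.
\end{proposition}

\begin{proof}
For a noise $\cW$ defined together with $\bX$, let
\[
D(\cW)=\inf_G\E\,\mathrm{dist}\big(\bX,G(Y,\cW)\big),
\]
where $G$ runs over Borel maps and the metric is bounded. The law of $(Y,\cV^\tau)$ does not depend on $\tau$. By Lusin's theorem, $\tau\mapsto D(\cV^\tau)$ is an infimum of continuous functions, so the sets $\{\tau:D(\cV^\tau)<\epsilon\}$ are open.

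For any noise $\cW$, the conditional law of $(Y,\cW)$ given $\cF_t$ depends only on its own past. Thus $D(\cV^\tau)=0$ implies the stated adaptedness. By Baire's theorem it remains to prove the following. Given $\tau^0\in\mathcal T$ and $\epsilon>0$, there are $\tau\in\mathcal T$ and $G$ such that $\cW'=\cV^\tau$ satisfies
\begin{equation}\label{goal}
\varrho(\cW',\cV^{\tau^0})^2+\E\,\mathrm{dist}\big(\bX,G(Y,\cW')\big)<\epsilon .
\end{equation}
The left-hand side depends only on the law of $(\bX,\cW')$. For fixed $G$ it is continuous in that law, by Lusin's theorem and uniform integrability. We first obtain \eqref{goal} on a larger space, and then remove the extra randomness.

\medskip
\emph{Step 1: alignment.} Start from \eqref{input} and write $\cW_n=\hat\cW_n^S$. Then $D(\hat\cW_n)\to0$ and $\cV^{\tau^0}=\hat\cW_n^{R'_n}$, where $R'_n=SR_n\tau^0$. Let $\mathcal G$ be the filtration of $(Y,\hat\cW_n)$, and let $\mathsf p$ be the $L^2$ projection on $\mathcal G$-predictable processes. Checking on elementary integrands, we find
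\[
\E[\hat\cW_n(\Phi)\mid Y,\hat\cW_n]=\hat\cW_n(\mathsf p\Phi).
\]
Each $\cV^{\tau^0}(\Phi_k)$ is a fixed square-integrable function of $\bX$. Its distance to its conditional mean therefore tends to zero. By the isometry,
\[
\E\int_0^T\e^{-s}\|R'_n-\mathsf pR'_n\|^2\,\dd s\longrightarrow0 .
\]
Choose at each time a nearly closest point to $\mathsf pR'_n$ in a countable dense subset of $\G$, and then approximate. This gives simple $\mathcal G$-predictable rotations $\omega_n$ with $\varrho(\hat\cW_n^{\omega_n},\cV^{\tau^0})\to0$.

A simple $\mathcal G$-predictable rotation can be undone interval by interval. So $(Y,\hat\cW_n^{\omega_n})$ also generates $\mathcal G$, and $D(\hat\cW_n^{\omega_n})=D(\hat\cW_n)$. Hence $\cW'=\hat\cW_n^{\omega_n}$ satisfies \eqref{goal} for a large $n$ and some $G$, which we now fix.

\medskip
\emph{Step 2: removing auxiliary randomness.} By \eqref{ample}, $SR_n=\rho S$ for a rotation $\rho$. Put $\hat\cV=\hat\cW_n^\rho$. Then $\hat\cV^S=\cV$, and $\cW'=\hat\cV^\omega$ with $\omega=\rho^{-1}\omega_n$. We may replace $\omega$ by a simple rotation and keep \eqref{goal}. Let its successive values be $\omega^i$, chosen at times $t_i$.

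By Lemma \ref{uniq}, the conditional law of $(\omega^0,\dots,\omega^i)$ given $(\bX,\hat\cV)$ depends only on the path of $(\bX,\hat\cV)$ up to $t_i$. Without changing the joint law, we may thus take $\omega^i$ to be a function of that path and of an independent uniform variable. By Fubini's theorem, some fixed value of the uniform variable preserves \eqref{goal}.

After a further change on an event of small probability, we have $\omega=F(\bX,\hat\cV)$. Here $F$ is simple, non-anticipating, and almost surely continuous under the law of $(\bX,\hat\cV)$.

\medskip
\emph{Step 3: recovering the extra noise from $\cV$.} Choose deterministic $\rho_j\in\G$ with $\rho_j\to S$, and put $\hat\cV_j=\cV^{\rho_j^{-1}}$. This noise is adapted to $\bX$. Since $\|\rho_j^{-1}S-\mathrm{id}\|=\|S-\rho_j\|\to0$, we have $\hat\cV_j^S\to\cV$ in probability.

The laws of $(\bX,\cB,\hat\cV_j)$ are tight, because their marginals are fixed. Under any limit point the last coordinate is a noise for the joint filtration, and its image under $S$ is $\cV$. By Lemma \ref{uniq}, $(\bX,\hat\cV_j)$ converges in law to $(\bX,\hat\cV)$.

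Now $\tau_j=\rho_j^{-1}F(\bX,\hat\cV_j)$ belongs to $\mathcal T$, and $\cV^{\tau_j}=\hat\cV_j^{F(\bX,\hat\cV_j)}$. So $(\bX,\cV^{\tau_j})$ converges in law to $(\bX,\hat\cV^\omega)$, and \eqref{goal} holds with $\tau=\tau_j$ for large $j$.
\end{proof}

\subsection{Existence and pathwise uniqueness}
Take $\tau$ as in Proposition \ref{generic}, with components $(O_s,\vartheta_s)$. Write $\bX=G(Y,\cV^\tau)$, where $G$ is non-anticipating. Up to time $\zeta$, the noise $\cV$ is an adapted functional of $(\Lambda,Y,\mathtt N^0)$. Hence $\tau$ is, up to that time, a predictable functional of this triple. Define
\[
\mathsf A_s=O_s^{-1}\mathsf A^0_s,\qquad \theta_s=\theta^0_s\circ\vartheta_s^{-1},\qquad s\le\zeta,
\]
and use the reference coefficients after $\zeta$, when $\Lambda=0$. This is a choice of coefficients. With it, $\Lambda$ solves \eqref{sde}--\eqref{ito} driven by $\cW=\cV^\tau$. It is adapted to $(Y,\cW)$, hence to $(\cB,\cW)$, and so is $\mathtt N^0$. This proves strong existence.

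Now take any solution with these coefficients, driven by some $(\cB,\cW)$. Let $\cV'$ follow $\cW^{\tau^{-1}}$ up to $\zeta$ and have the increments of $\cW$ afterwards. Then $(\Lambda,\mathtt N^0)$ solves the reference equation driven by $\cV'$. By Lemma \ref{uniq}, $(\Lambda,Y,\cV')$ has the law of $\bX$, so it equals $G(Y,\cV'^{\,\tau})$. The noises $\cV'^{\,\tau}$ and $\cW$ agree up to $\zeta$. Up to that time the solution is therefore given by $G(Y,\cW)$.

Two solutions driven by the same $(\cB,\cW)$ have the same $Y$, and so they agree up to the smaller of their times $\zeta$. If that time is less than $T$, then both are extinct at it, there is no skeleton, and both remain zero. This proves pathwise uniqueness. \hfill$\square$

\end{document}
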